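\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\zp}{\mathbf Z/p}
\newcommand{\cp}{\mathbb CP^\infty}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[A short computation of $k(n)^*K(\zp,2)$]
{A short computation of the connective Morava $K$-theory of $K(\zp,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Davis, Ravenel and Wilson describing the connective $n$th Morava $K$-theory of $K(\zp,2)$. The $v_n$-Bockstein spectral sequence of this space consists of Hopf algebras, and gaps in the degrees of their primitives leave room for only one differential at a time. The proof stays entirely in cohomology. It also yields the homology and the case $p=2$.
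\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A space can have very little periodic Morava $K$-theory and a great deal of connective Morava $K$-theory. The difference is the $v_n$-torsion in $k(n)^*(X)$, which records the differentials in the Atiyah-Hirzebruch spectral sequence for $K(n)^*(X)$. A good example is $K_2=K(\zp,2)$. Its reduced mod $p$ $K$-theory vanishes by Anderson and Hodgkin \cite{AH}, and $K(n)_*(K_2)$ has finite rank for every $n$ by Ravenel and Wilson \cite{RW}. So nearly all of $H^*K_2$ has to cancel.

Davis, Ravenel and Wilson \cite{DRW} found out how it cancels, and so determined $k(n)^*(K_2)$ and $k(n)_*(K_2)$. The computation of $ku^*(K_2)$ in \cite{DW} depends on their result. Their proof, the only one we know of, runs the cohomology and homology Adams spectral sequences side by side. The two are linked by a pairing theorem, which is derived from an $A_\infty$ structure on $k(n)$ and a universal coefficient spectral sequence. Unwanted differentials are then excluded by congruences and a long case analysis of inequalities.

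We give a proof that needs none of these steps. Our first tool is the $v_n$-Bockstein spectral sequence, which discards $v_n$-torsion as soon as it is created.

\begin{thm}\label{tool}
Let $X$ be a connected space of finite type with $K(n)^*(X)$ of finite rank, and let $(E_r,d^r)$ be its $v_n$-Bockstein spectral sequence.
\begin{enumerate}
\item[(i)] The rank of $K(n)^*(X)$ is $\dim E_\infty$, and as a $k(n)^*$-module
\[
k(n)^*(X)\cong \bigl(k(n)^*\ot E_\infty\bigr)\oplus
\bigoplus_{r>0}\bigl(k(n)^*/(v_n^r)\ot\im d^r\bigr).
\]
\item[(ii)] If $X$ is a homotopy associative H-space, each $(E_r,d^r)$ is a differential Hopf algebra. In particular, $d^r$ takes primitives to primitives.
\end{enumerate}
\end{thm}

This is standard, but we include the proof. The method is Browder's for the ordinary Bockstein spectral sequence \cite{Br}, and Kane applied it to the Morava $K$-theory of H-spaces \cite{Ka}.

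Our second tool is {\em The Gap}, Lemma \ref{gap}. From $E_2$ on, the even primitives for $K_2$ cluster at or just above the degrees $2p^a$. The differentials that are hardest to exclude in \cite{DRW} would all land between two clusters, so a single estimate removes them. It remains to ask, again and again, what the next nonzero differential can be.

The answer and the classes used to describe it are due to \cite{DRW}. We also follow that paper in forcing differentials by means of the three known facts listed in Section \ref{prelim}. In particular, the bound in Lemma \ref{known}(ii) is theirs. They prove it in homology and transfer it during their main induction, while we prove it directly and in advance. Forcing Bockstein differentials from the periodic answer is also familiar from McClure and Staffeldt \cite{MS}.

Section \ref{results} states the theorem, Section \ref{notation} sets up the spectral sequence, and Section \ref{qhom} finds $E_2$. After an example in Section \ref{example}, we collect the numbers we need in Section \ref{numbers} and prove our two tools in Section \ref{prelim}. The induction is in Section \ref{odd}. Section \ref{homology} deduces the homology. Section \ref{two} proves the result for $p=2$, which is stated without proof in \cite{DRW}.

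\section{Statement of results}\label{results}

\subsection{Notation.}
Fix a prime $p$ and an integer $n\ge1$. We take $p$ odd until Section \ref{two}, except where we say otherwise. We use the notation of \cite{DRW} without the subscript $n$, and put
\[
v=v_n,\qquad q=2(p^n-1).
\]
Ordinary cohomology and tensor products are over $\zp$. The symbols $P$ and $E$ denote polynomial and exterior algebras, and $T_h(x)=P(x)/(x^h)$. Thus $k(n)^*=P(v)$ with $|v|=-q$. Braces denote a linear span, and $\doteq$ means equality up to a nonzero scalar.

\subsection{The cohomology of $K_2$.}
Let $\iota$ be the fundamental class and let $Q_s$ be the Milnor primitives. Then
\[
H^*K_2=P(\iota)\ot E(u_s:s\ge0)\ot P(z_s:s>0),
\]
where $u_s=\pm Q_s\iota$ has degree $2p^s+1$ and $z_s=Q_sQ_0\iota$ has degree $2p^s+2$. These generators are primitive. With the minus sign chosen for $s>n$, we have (see \cite{T2})
\begin{equation}\label{Qn}
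Q_n\iota=u_n,\qquad Q_nz_s=0,\qquad
Q_nu_s=\begin{cases}
z_{n-s}^{p^s}&s<n,\\
0&s=n,\\
z_{s-n}^{p^n}&s>n.
\end{cases}
\end{equation}
For integers $i\ge0$, define
\[
y_i=\iota^{p^i},\qquad y_{i+1/2}=y_i^{p-1}w_i,\qquad
w_i=\begin{cases}
u_n&i=0,\\
u_{n+i}-u_{n-i}z_i^{p^n-p^{n-i}}&0<i\le n,\\
y_{i-n-1/2}\,z_i^{p^n-1}&i>n.
\end{cases}
\]

\subsection{The answer.}
The lengths of the differentials are given by
\begin{equation}\label{rho}
\rho(i)=\begin{cases}
p^i&0\le i\le n,\\
p^i+1-\rho(i-n-1/2)&i>n,
\end{cases}
\qquad \rho(i+1/2)=p^{i+1}-\rho(i).
\end{equation}
Thus $\rho(i+n+1)=\rho(i)+p^{i+1}(p^n-1)+1$, which is the form of the recursion in \cite{DRW}. For $i\ge0$ put
\begin{gather*}
L=\bigotimes_{0<s<n}T_{p^{n-s}}(z_s),\qquad
W_i=E(w_{i+1},\dots,w_{i+n}),\qquad
TZ_i=\bigotimes_{s>n+i}T_{p^n}(z_s),\\
M_i=P(y_{i+1})\ot W_i\ot L\ot TZ_i,\qquad
M_{i+1/2}=P(y_{i+1})\ot W_i\ot L\ot TZ_{i+1}.
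\end{gather*}
Let $e(s)=p^{n-s}$ for $s\le n$ and $e(s)=p^n$ for $s>n$. The subspace
\[
D_1=\{1,\iota,\dots,\iota^{p-1}\}\ot E(u_s:s\le n\text{ or }s>2n)\ot P(z_s^{e(s)}:s>0)
\]
of $H^*K_2$ is closed under $Q_n$. Let $S_0=Q_n(D_1)$, with $v$ acting as zero, and let
\begin{align*}
S_i&=T_{\rho(i)}(v)\ot\{y_i^sw_i:0\le s\le p-2\}&&\text{for }i>0,\\
S_{i+1/2}&=T_{\rho(i+1/2)}(v)\ot\{z_{n+i+1}^s:0<s<p^n\}&&\text{for }i\ge0.
\end{align*}

\begin{thm}[{\cite[Theorem 2.12]{DRW}}]\label{main}
For $p$ odd, there is an isomorphism of $k(n)^*$-modules
\[
k(n)^*(K_2)\cong\bigl(k(n)^*\ot L\bigr)\ \oplus\
\bigoplus_{\ell>0}\bigl(M_{\ell/2}\ot S_{\ell/2}\bigr)\ \oplus\ \bigl(S_0\ot M_0\bigr).
\]
\end{thm}

\section{Bockstein spectral sequence notation}\label{notation}

At any prime, the cofibration $\Sigma^qk(n)\to k(n)\to H\zp$ gives an exact couple
\begin{equation}\label{couple}
\cdots\to k(n)^{m+q}(X)\xrightarrow{v}k(n)^m(X)\xrightarrow{\pi}H^mX
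\xrightarrow{\delta}k(n)^{m+q+1}(X)\to\cdots
\end{equation}
with $\pi\delta\doteq Q_n$. Its spectral sequence has $E_r=Z_r/B_r$, where
\[
Z_r=\delta^{-1}(\im v^{r-1}),\qquad B_r=\pi(\ker v^{r-1}).
\]
If $\delta a=v^{r-1}b$, then $d^ra=\pi b$. So $E_1=H^*X$, the differential $d^r$ {\em raises degree by $rq+1$}, and $\im d^r=B_{r+1}/B_r$. A class lies in $Z_r$ exactly when it lifts to $(k(n)/v^r)^*(X)$. We call $\bigcap Z_r$ the permanent cycles and $\bigcup B_r$ the boundaries. The quotient of the first by the second is $E_\infty$.

The spectra $k(n)/v^r$ are the Postnikov sections of $k(n)$. Hence $K(n)^*\ot E_r$ is term number $rq+1$ of the Atiyah-Hirzebruch spectral sequence for $K(n)^*(X)$; see \cite{Ma} and the discussion in \cite[\S3.1]{KL}. As $K(n)$ is a ring spectrum, each $d^r$ is a derivation for the product induced from $H^*X$. This does not require $K(n)$ to be commutative.

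Our $d^ra=b$ is written $d^ra=v^rb$ in the Adams spectral sequence of \cite{DRW}. The $r$th term there is the sum of $P(v)\ot E_r$ and the modules $T_s(v)\ot\im d^s$ for $s<r$.

\section{The $Q_n$ homology and the $E_2$ term}\label{qhom}

We will use three elementary complexes. In each, $d$ is a derivation that vanishes on the second generator.
\begin{equation}\label{basic}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
\text{complex}&d&\text{homology}&\text{image of }d\\ \hline
P(y)\ot E(w)&dy\doteq w&P(y^p)\ot E(y^{p-1}w)&P(y^p)\ot\{y^sw:0\le s\le p-2\}\\
E(x)\ot T_h(z)&dx\doteq z&E(xz^{h-1})&\{z^s:0<s<h\}\\
E(x)\ot P(z)&dx\doteq z^h&T_h(z)&\{z^s:s\ge h\}
\end{array}
\end{equation}
The following observation identifies all the coproducts we need.

\begin{lemma}\label{low}
In a connected graded Hopf algebra, an element of the lowest odd degree that occurs is primitive.
\end{lemma}

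\begin{proof}
Each term of its reduced coproduct would have a factor of smaller odd degree.
\end{proof}

From now on, $E_r$ refers to $K_2$ unless another space is named.

\begin{thm}\label{E2}
We have $\im d^1\cong S_0\ot M_0$ and
\[
E_2=P(y_1)\ot E(y_{1/2})\ot W_0\ot L\ot TZ_0,
\]
with all the named generators primitive.
\end{thm}

\begin{proof}
By (\ref{Qn}), $H^*K_2$ is the tensor product of the differential Hopf algebras on the left below. By (\ref{basic}), their homologies are as shown on the right.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lcll}
P(y_0)\ot E(w_0)&\leadsto&P(y_1)\ot E(y_{1/2}),\\
P(z_s)\ot E(u_{n-s},u_{n+s})&\leadsto&T_{p^{n-s}}(z_s)\ot E(w_s)&\text{for }0<s\le n,\\
P(z_s)\ot E(u_{n+s})&\leadsto&T_{p^n}(z_s)&\text{for }s>n.
\end{array}
\]
In the second row we first replace the algebra generator $u_{n+s}$ by the cycle $w_s$. The even generators are primitive already in $H^*K_2$. The odd ones are primitive by Lemma \ref{low}, applied to each factor separately.

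The same replacement shows that multiplication gives an isomorphism $D_1\ot M_0\to H^*K_2$, where $M_0$ is identified with the span of its monomials. These monomials are cycles, so $\im Q_n=Q_n(D_1)\ot M_0$.
\end{proof}

\section{Illustration for $n=2$ and $p=3$}\label{example}

This section is not needed for the proof. Here $q=16$, and the differentials on the $y$'s begin as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccccccc}
r&1&2&3&6&9&18&26&55\\ \hline
\text{source}&y_0&y_{1/2}&y_1&y_{3/2}&y_2&y_{5/2}&y_3&y_{7/2}\\
\text{degree}&2&23&6&67&18&199&54&579\\ \hline
\text{target}&w_0&z_3&w_1&z_4&w_2&z_5&w_3&z_6\\
\text{degree}&19&56&55&164&163&488&471&1460
\end{array}
\]
The class $w_3=y_{1/2}z_3^8$ becomes a primitive generator in $E_3$. It must support no differential while it waits to be hit by $d^{26}$. For $3\le r\le27$, the degree of $d^rw_3$ lies between $520$ and $904$. The even primitives have degrees $2\cdot3^a$, $2\cdot3^a+2$ or $2\cdot3^a+6$, and none of these is strictly between $492$ and $1458$. So $d^rw_3=0$. This is {\em The Gap}.

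\section{Numbers and Hopf algebras}\label{numbers}

\begin{lemma}\label{num}
For any prime and any integer $i\ge0$,
\begin{equation}\label{order}
1\le\rho(i)\le p^i\le\rho(i+1/2)<\rho(i+1),
\end{equation}
and $p^i<\rho(i+1/2)$ when $p$ is odd. Moreover,
\begin{equation}\label{deg}
\begin{split}
|w_i|&=2p^i+1+\rho(i)q,\\
|y_{i+1/2}|&=2p^{i+1}+1+\rho(i)q=|z_{n+i+1}|-1-\rho(i+1/2)q.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $i$. The earlier cases and (\ref{rho}) give $1\le\rho(i)\le p^i$, and hence $\rho(i+1/2)\ge(p-1)p^i$. The difference $\rho(i+1)-\rho(i+1/2)$ is $\rho(i)$ if $i<n$. Otherwise it is $\rho(i)+1-\rho(i-n+1/2)$, which is positive by the earlier cases.

The formula for $|w_i|$ is clear for $i\le n$. For $i>n$, induction gives
\[
|w_i|=|z_i|-1-\rho(i-n-1/2)q+(p^i+1)q=2p^i+1+\rho(i)q.
\]
The second line follows from the first, since $|z_{n+i+1}|=2p^{i+1}+2+p^{i+1}q$.
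\end{proof}

Define Hopf algebras $A_t$, for $t=1/2,\,1,\,3/2,\dots$, by
\begin{align*}
A_i&=P(y_i)\ot E(w_i)\ot W_i\ot L\ot TZ_i,\\
A_{i+1/2}&=P(y_{i+1})\ot E(y_{i+1/2})\ot W_i\ot L\ot TZ_i,
\end{align*}
with all the named generators primitive. Theorem \ref{E2} says that $E_2=A_{1/2}$.

The primitives of a tensor product of connected Hopf algebras are the sums of primitives of the factors. So those of $A_t$ have a basis consisting of
\begin{itemize}
\item the odd generators, whose degrees increase in the order written, by Lemma \ref{num};
\item the $y_a$ for integers $a\ge t$, of degree $2p^a$;
\item the nonzero powers $z_s^{p^k}$, of degree $2p^{s+k}+2p^k$, all of which have $k<n$.
\end{itemize}
No two of these have the same degree.

\section{Preliminaries to the induction}\label{prelim}

\begin{proof}[Proof of Theorem \ref{tool}]
(i) Write $N=k(n)^*(X)$. The groups $(k(n)/v^r)^m(X)$ are all finite, so $N^m$ is their inverse limit over $r$. Hence $\bigcap v^rN=0$ and $\bigcap Z_r=\pi(N)\cong N/vN$. Since $k(n)$ is the connective cover of $K(n)$, we have $N^m=K(n)^m(X)$ for $m\le0$. Thus $v^{-1}N=K(n)^*(X)$, and every $N^m$ is finite by (\ref{couple}).

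For each $r$, lift a basis of $B_{r+1}/B_r$ to elements of $N$ killed by $v^r$. Also lift a basis of $E_\infty$ to $N$. These choices define a map $\phi$ from the stated direct sum to $N$. It is onto modulo $v$, hence modulo each $v^r$. It is therefore onto, because in a fixed degree $v^rN$ vanishes for large $r$.

A nonzero element of the direct sum has the form $v^s(a+vb)$, where $a$ is a nonzero $\zp$-linear combination of generators not killed by $v^s$. If it were in the kernel of $\phi$, then $\pi\phi(a)$ would lie in $B_{s+1}$. But those generators have linearly independent images modulo $B_{s+1}$. So $\phi$ is an isomorphism, and inverting $v$ gives the rank.

(ii) Since $d^r$ is a natural derivation, the cross product $E_r(X)\ot E_r(X)\to E_r(X\times X)$ is a chain map. It is an isomorphism for $r=1$, and so for all $r$ by the K\"unneth theorem. The multiplication of $X$ therefore induces a coproduct on each $E_r$ that commutes with $d^r$, and $E_{r+1}$ is the homology of $E_r$ as a Hopf algebra.
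\end{proof}

We quote three facts, valid at every prime.
\begin{enumerate}
\item[(a)] Each $z_s$ is in the image of $BP^*(K_2)\to H^*K_2$. This is due to Tamanoi \cite{T1}; see also \cite{RWY}.
\item[(b)] We have $k(n)^*(\cp)=P(v)[[x]]$ with $|x|=2$, and multiplication by $p$ on $\cp$ sends $x$ to $vx^{p^n}$. This is the $p$-series of $k(n)$; see \cite[Appendix A2.2]{Rav}.
\item[(c)] The rank of $K(n)_*(K_2)$, and so of its dual $K(n)^*(K_2)$, is $p^{n(n-1)/2}$. This is due to Ravenel and Wilson \cite{RW}; see \cite[Appendix]{JW} for $p=2$.
\end{enumerate}

\begin{lemma}\label{known}
In the Bockstein spectral sequence of $K_2$:
\begin{enumerate}
\item[(i)] Each $z_s$ is a permanent cycle.
\item[(ii)] For each integer $i\ge0$, the class $y_i$ supports a nonzero $d^r$ with $r\le p^i$. In particular, it is not a boundary.
\item[(iii)] The map $L\to E_\infty$ is an isomorphism.
\end{enumerate}
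\end{lemma}

\begin{proof}
(i) The map in (a) factors through $k(n)^*(K_2)$.

(ii) Otherwise $y_i$ lifts to $(k(n)/v^m)^*(K_2)$, where $m=p^i+1$. Pull a lift back along the null composite
\[
\cp\xrightarrow{\ p\ }\cp\longrightarrow K_2,
\]
whose second map classifies the mod $p$ reduction of $x$. In the middle we get an element of $P(v)[[x]]/(v^m)$ of degree $2p^i$ that reduces to $x^{p^i}$. It has the form
\[
x^{p^i}+\sum_{0<s<m}c_sv^sx^{p^i+s(p^n-1)},\qquad c_s\in\zp.
\]
By (b), its image on the left is $v^{p^i}x^{p^{n+i}}$. This is not zero, a contradiction.

(iii) By (i), the sub-Hopf algebra $L$ of $E_2$ maps to every later $E_r$. If this map had a kernel, an element of least degree in the kernel would be primitive. The primitives $z_s^{p^k}$ of $L$ have $s+k<n$, so their degrees are at most $q$. Every differential raises degree by more than $q$, so they are not boundaries. Thus $L$ injects into $E_\infty$. Both have dimension $p^{n(n-1)/2}$, by (c) and Theorem \ref{tool}(i).
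\end{proof}

\begin{lemma}[{\bf The Gap}]\label{gap}
Suppose that $E_r=A_t$, that $w_j$ is one of its generators, and that $\rho(t-1/2)<r\le p^j$. Then $d^rw_j=0$.
\end{lemma}

\begin{proof}
We have $1\le j\le t+n$. We claim that
\[
p^j+1\le r+\rho(j)\le2p^j.
\]
The upper bound follows from (\ref{order}). The lower bound is clear for $j\le n$. For $j>n$ it follows from
\[
p^j+1-\rho(j)=\rho(j-n-1/2)\le\rho(t-1/2)<r.
\]
By (\ref{deg}), the primitive $d^rw_j$ has degree $2p^j+2+(r+\rho(j))q$. Therefore
\[
2p^{n+j}+2p^n\ \le\ |d^rw_j|\ \le\ 4p^{n+j}-2p^j+2\ <\ 2p^{n+j+1}.
\]
A nonzero even primitive of $A_t$ has degree $2p^a$, or $2p^a+2p^k$ with $k<n$. This is below the displayed range if $a\le n+j$, and above it if $a>n+j$.
\end{proof}

\section{The spectral sequence for odd primes}\label{odd}

\begin{thm}\label{diffs}
For $t=1/2,\,1,\,3/2,\dots$, we have $E_r=A_t$ as a Hopf algebra whenever $\rho(t-1/2)<r\le\rho(t)$. The differential $d^{\rho(t)}$ vanishes on every generator of $A_t$ except $y_t$, and
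\[
d^{\rho(i)}y_i\doteq w_i,\qquad d^{\rho(i+1/2)}y_{i+1/2}\doteq z_{n+i+1}.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{diffs}]
Apply Theorem \ref{tool}(i). Lemma \ref{known}(iii) gives the free summand, and Theorem \ref{E2} gives the summand for $r=1$. The other nonzero differentials are the $d^{\rho(t)}$ with $t>0$. For these, the first two rows of (\ref{basic}) give $T_{\rho(t)}(v)\ot\im d^{\rho(t)}=M_t\ot S_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diffs}]
Assume that $E_{\rho(t-1/2)+1}=A_t$. For $t=1/2$ this is Theorem \ref{E2}. Let $d^r$ be the first nonzero differential with $r>\rho(t-1/2)$, taking $r=\infty$ if there is none. The terms do not change until then. So if $r$ is finite, $E_r=A_t$ and $d^r$ takes some generator to a nonzero primitive. That generator is not a $z_s$, by Lemma \ref{known}(i).

\medskip
{\em Case 1: $t=i$ is an integer.} By Lemma \ref{known}(ii), $r\le p^i$. By {\em The Gap}, $d^r$ vanishes on all the $w_j$. Thus $d^ry_i$ is a nonzero odd primitive, so $d^ry_i\doteq w_j$ for some $j\ge i$. Its degree is $2p^i+1+rq$. For $j>i$ we have $\rho(j)>p^i\ge r$, so $|w_j|$ is too large by (\ref{deg}). Hence $j=i$ and $r=\rho(i)$.

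The differential is confined to the factor $P(y_i)\ot E(w_i)$, whose homology is $P(y_{i+1})\ot E(y_{i+1/2})$. Lemma \ref{low}, applied to this homology, shows that $y_{i+1/2}$ is primitive. So $E_{r+1}=A_{i+1/2}$.

\medskip
{\em Case 2: $t=i+1/2$.} Put $z=z_{n+i+1}$. By Lemma \ref{known}(i) and (iii), $z-a$ is a boundary for some $a\in L$ of the same degree. Since $z-a$ is nonzero in $A_t$, it is hit by some $d^s$ with $s\ge r$. The source has odd degree, and the lowest odd degree in $A_t$ is
\[
|y_t|=|z|-1-\rho(t)q.
\]
Therefore $s\le\rho(t)$, and we have
\[
\rho(i)<r\le\rho(t)<\rho(i+1)\le p^{i+1}.
\]
By {\em The Gap}, $d^r$ vanishes on all the $w_j$. It also vanishes on $y_{i+1}$. Indeed, by (\ref{deg}) the degree $2p^{i+1}+1+rq$ lies strictly between $|y_t|$ and $|w_{i+1}|$, where there are no odd primitives.

Thus $d^ry_t$ is a nonzero even primitive of degree at most $|z|$. An even primitive of smaller degree than $z$ lies in $L$ or is a scalar multiple of some $y_j$, so it is not a boundary, by Lemma \ref{known}. Hence $d^ry_t\doteq z$ and $r=\rho(t)$.

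The differential is confined to the factor $E(y_t)\ot T_{p^n}(z)$, whose homology is $E(w_{n+i+1})$. Its generator is primitive by Lemma \ref{low}. So $E_{r+1}=A_{i+1}$, and the induction continues.
\end{proof}

\section{Passing to homology}\label{homology}

In homology $v$ has degree $q$. We write $V^\vee$ for the degreewise dual of a graded vector space $V$.

\begin{thm}\label{hom}
For $p$ odd, $k(n)_*(K_2)$ is the direct sum of $P(v)\ot L^\vee$, the module $Q_n(H_*K_2)$ on which $v$ acts as zero, and the modules
\begin{align*}
&T_{\rho(i)}(v)\ot\bigl(\{y_i^s:0<s<p\}\ot M_i\bigr)^\vee&&\text{for }i>0,\\
&T_{\rho(i+1/2)}(v)\ot\bigl(\{y_{i+1/2}z_{n+i+1}^s:0\le s\le p^n-2\}\ot M_{i+1/2}\bigr)^\vee&&\text{for }i\ge0.
\end{align*}
\end{thm}

\begin{proof}
The proof of Theorem \ref{tool}(i) applies to the homology Bockstein spectral sequence. Convergence is now automatic, because $k(n)_*(K_2)$ vanishes in negative degrees. The Kronecker pairing of Atiyah-Hirzebruch spectral sequences is perfect on $E_1$ and makes the differentials adjoint up to sign. It is therefore perfect on every $E_r$, and the image of the $r$th homology differential is $(E_r/\ker d^r)^\vee$. For $r=1$ this is $Q_n(H_*K_2)$. For $r>1$ it is read off from Theorem \ref{diffs} and (\ref{basic}).
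\end{proof}

The torsion generators here are the targets of the homology differentials listed in \cite[\S9]{DRW}. Each summand $T_r(v)$ in cohomology corresponds to one in homology whose generator is lower in degree by $rq+1$.

\section{Modifications at the prime 2}\label{two}

Now $H^*K_2=P(\iota,u_0,u_1,\dots)$ with $z_{s+1}=u_s^2$, and (\ref{Qn}) still holds. In additive statements, read $E(x)$ as $\{1,x\}$. Following \cite[\S10]{DRW}, we change one definition, without changing its degree:
\[
w_{n+1}=u_{2n+1}+y_{1/2}z_{n+1}^{2^n-1}.
\]
This is a $Q_n$-cycle. By (\ref{rho}) and (\ref{order}), $\rho(i)=2^i=\rho(i+1/2)$ for $i\le n+1$, while $\rho(i)<2^i<\rho(i+1/2)$ for $i>n+1$.

\begin{thm}
For $p=2$, there is an isomorphism of $k(n)^*$-modules
\[
k(n)^*(K_2)\cong\bigl(k(n)^*\ot L\bigr)\ \oplus\
\bigoplus_{\ell>1}\bigl(M_{\ell/2}\ot S_{\ell/2}\bigr)\ \oplus\ Q_n(H^*K_2),
\]
where $v$ acts as zero on the last summand. Theorem \ref{hom} holds with the summand indexed by $1/2$ omitted.
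\end{thm}

\begin{proof}
In $A_t$ for $t\ge1$, replace the relation $w_j^2=0$ by $w_j^2=z_{n+j+1}$ whenever $j\le n+1$. This combines two factors into $T_{2^{n+1}}(w_j)$. It changes neither the monomial basis nor the list of primitives, so {\em The Gap} still holds.

We first show that $E_2=A_1$. As a chain complex, $H^*K_2$ splits as in the proof of Theorem \ref{E2}, except that the first factor and the factor with $s=n+1$ combine into $P(\iota,u_n)\ot\{1,w_{n+1}\}$. This has homology $P(y_1)\ot\{1,w_{n+1}\}$, so $E_2$ has the monomial basis of $A_1$. For $0<j\le n+1$, the class $w_j^2+z_{n+j+1}$ is a cycle times $z_j^{e(j)}$, hence is in the image of $Q_n$. So the relations of $A_1$ hold.

To see that $w_j$ is primitive for $0<j\le n$, map the differential Hopf algebra $P(z_j,u_{n-j},u_{n+j})$, on three independent primitive variables, to $H^*K_2$. Its homology is $T_{e(j)}(z_j)\ot P(u_{n-j}^2,w_j)$, and Lemma \ref{low} applies there. For $w_{n+1}$ use $P(\iota,u_n,u_{2n+1})$, whose homology is $P(y_1,w_{n+1})$. Thus $E_2=A_1$, and the proof of Lemma \ref{known} applies unchanged.

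Now run the induction of Section \ref{odd}, starting at $t=1$. In Case 1 the next nonzero differential is still $d^{\rho(i)}y_i=w_i$. When $i\le n+1$, it is confined to $P(y_i)\ot T_{2^{n+1}}(w_i)$, whose homology is
\[
P(y_{i+1})\ot E\bigl(y_iw_i^{2^{n+1}-1}\bigr)=P(y_{i+1})\ot E(w_{n+i+1}).
\]
The odd generator is primitive by Lemma \ref{low}. So $E_{\rho(i+1/2)+1}=A_{i+1}$, and Case 2 is skipped. The image of the differential is
\[
\{w_i^s:0<s<2^{n+1}\}\ot M_{i+1/2}.
\]
The odd powers of $w_i$ contribute $M_i\ot S_i$, and the even powers contribute $M_{i+1/2}\ot S_{i+1/2}$. When $i>n+1$, all the odd generators have square zero, and both cases go through as written. Theorem \ref{tool}(i) now gives the cohomology, and the proof of Theorem \ref{hom} gives the homology.
\end{proof}

\end{document}
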